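\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{a4wide,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newenvironment{example}{\begin{ex}\rm}{\qee\end{ex}}
\newcommand{\qee}{\mbox{\hspace{0.2mm}}\hfill$\triangle$}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fE}{{\mathfrak E}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\grass}{\operatorname{Gr}}
\newcommand{\hgrass}{{\mathfrak{Gr}}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title[Numerically effective Higgs bundles in families]{Numerically effective Higgs bundles\\ in families}
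\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for complex Higgs bundles numerical effectiveness, in the sense of the curve criterion, is not an open condition in families, and not even a constructible one. We construct a pencil of Higgs fields $\phi_u$ on a fixed rank three bundle $E$ on a smooth projective surface, such that $(E,\phi_u)$ is numerically effective when $u$ is transcendental, and is not when $u$ is a rational point of the unit circle. On threefolds the same happens in rank two. The examples also show that this property cannot be tested on curves of bounded degree, nor by the tautological classes of the Higgs Grassmannians.
\end{abstract}

\maketitle

\section{Introduction.}
A vector bundle $E$ on a projective variety $X$ is numerically effective, or \emph{nef}, when for every morphism $f\colon C\to X$ from a smooth projective curve all quotient bundles of $f^\ast E$ have nonnegative degree. In a family of bundles ampleness is a Zariski open condition, so that nefness holds on the complement of a countable union of closed subsets of the parameter space \cite[Thm.~1.2.17 and Prop.~1.4.14]{Laz04}. A well-known problem is to decide whether this union may really be infinite.

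In positive and mixed characteristic it may, because strong semistability is not open, see \cite{Lan13,Lan15}. Over the complex numbers Lesieutre \cite{Les14} found a family of rational surfaces with an $\mathbb R$-divisor which is nef on the very general fibre, and is not nef over countably many divisors in the base. The class of this $\mathbb R$-divisor is irrational. For complex line bundles, or equivalently vector bundles, the problem is, to our knowledge, still unsolved.

Numerical effectiveness was extended to Higgs bundles in \cite{BHR06,BG07} and further studied in \cite{BBG19,BCG25,BMR26}. One finds it there in two forms. The first asks for the nefness of some tautological line bundles on the Grassmannians of Higgs quotients. The second is the curve criterion recalled above, with quotient bundles replaced by Higgs quotients \cite[Lemma~3.3]{BBG19}. These have usually been treated as equivalent, but Huang \cite{Hu26} observed that a Higgs bundle may acquire on a curve quotients that do not come from the Grassmannians. Since the first form is a condition on line bundles, it is the second that raises a new openness problem. We work with the second form, and call \emph{H-nef} the Higgs bundles that satisfy it.

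In this paper we solve the openness problem for complex Higgs bundles in the negative. We exhibit a smooth projective surface, a rank three bundle $E$ on it, and Higgs fields $\phi_u=u\phi'+\phi''$, with $u\in\C$, such that $(E,\phi_u)$ is H-nef for all transcendental $u$ and is not H-nef for any $u\in\Q(i)$ of modulus one (Theorem \ref{main}). So H-nefness is not constructible, and is not open for the Euclidean topology either. No real coefficients are involved, and neither the variety nor the vector bundle moves. There are similar examples in rank two as soon as the dimension is at least three. The Higgs field is essential to the construction, and we do not settle the problem for ordinary bundles.

The main ingredient is the square of a compact Shimura curve. On this surface a twist of Simpson's system of Hodge bundles $\cO\oplus T$ \cite{S88} is H-nef, and has a Higgs quotient of degree zero on each Hecke correspondence. (The use of Shimura curves as extremal cases of inequalities between canonical degree and genus appears in \cite{ACG12}.) We modify this Higgs bundle over one point, in a way that is only felt by the curves through that point with a prescribed tangent $u$. Infinitely many tangents are realized by Hecke correspondences, while a curve with a transcendental tangent has a normal bundle which is positive enough to make up for the loss.

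\section{Numerically effective Higgs bundles and curves}

We work over $\C$. The letter $C$ always denotes a smooth connected projective curve. If $E$ is a vector bundle, $\grass_s(E)$ is the Grassmann bundle of its rank $s$ quotients, and $\PP E=\grass_1(E)$.

A Higgs bundle on a smooth variety $X$ is a pair $\fE=(E,\phi)$, where $E$ is a vector bundle and $\phi\colon E\to E\otimes\Omega_X$ satisfies $\phi\wedge\phi=0$. By a \emph{Higgs quotient} we mean a locally free quotient of $E$ with $\phi$-invariant kernel. If $f\colon Y\to X$ is a morphism of smooth varieties, the field of the pullback $f^\ast\fE$ is the composition
\begin{equation}\label{pullback}
f^\ast E\to f^\ast E\otimes f^\ast\Omega_X\to f^\ast E\otimes\Omega_Y\,.
\end{equation}

\begin{defin}\label{defnef}
A Higgs bundle $\fE$ on a smooth projective variety $X$ is H-nef if, for every morphism $f\colon C\to X$, all Higgs quotients of $f^\ast\fE$ have nonnegative degree.
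\end{defin}

For $\phi=0$ this is the usual nefness. It follows directly from the definition that pullbacks, Higgs quotients and direct sums of H-nef Higgs bundles are H-nef.

The \emph{Higgs Grassmannian} $\hgrass_s(\fE)\subset\grass_s(E)$ of \cite{BHR06} is the closed subscheme where the universal subbundle is invariant under $\phi$. Thus a morphism $C\to\hgrass_s(\fE)$ consists of a morphism $f\colon C\to X$ and a rank $s$ quotient bundle of $f^\ast E$ whose kernel is invariant under the first arrow in \eqref{pullback}. This is a Higgs quotient of $f^\ast\fE$, but in general there are others. We denote by $Q_{s,\fE}$ the universal quotient on $\hgrass_s(\fE)$.

We first check that the countable form of openness extends to Higgs bundles.

\begin{prop}\label{countable}
Let $\mathcal X\to U$ be a smooth projective morphism of varieties, and let $E$ be a vector bundle on $\mathcal X$ with a relative Higgs field $E\to E\otimes\Omega_{\mathcal X/U}$. The points $u\in U$ such that the Higgs bundle $\fE_u$ on $\mathcal X_u$ is not H-nef form a countable union of Zariski closed subsets.
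\end{prop}
\begin{proof}
Let $K$ and $Q$ be the universal subbundle and quotient on $\grass_s(E)$, where $1\le s\le\operatorname{rk}E$. Fix a genus, a degree with respect to a relatively ample bundle, and a negative value for the degree of $Q$. The stable maps $g\colon C'\to\grass_s(E_u)$ with these invariants form a stack which is proper over $U$, cf.~\cite{FP97}. On each of them the Higgs field induces a morphism $g^\ast K\to g^\ast Q\otimes\omega_{C'}$. The vanishing of this morphism is a closed condition, because the universal curve is flat with reduced fibres. So the locus where it vanishes has closed image in $U$.

If $u$ is in this image, $Q$ has negative degree on the normalization of some component of $C'$, and is there a Higgs quotient of the pullback of $\fE_u$. Conversely, a Higgs quotient of negative degree on a smooth curve defines a nonconstant, hence stable, map of this kind. Since there are countably many choices for the invariants, the claim follows.
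\end{proof}

For the Higgs bundles we shall use, Definition \ref{defnef} splits into a part which does not involve the field and a part which does.

\begin{lemma}\label{criterion}
Let $\fE=(A\oplus B,\phi)$ be a Higgs bundle on a smooth projective variety $X$, where $A$ has rank one, $B$ has rank two, $\phi(A)\subset B\otimes\Omega_X$ and $\phi(B)=0$. Assume that $A$, $A\otimes B$ and $A\otimes\det(B)$ are nef. For a morphism $f\colon C\to X$ the following conditions are equivalent.
\begin{enumerate}
\item $f^\ast\fE$ has a Higgs quotient $Q$ of negative degree.
\item $f^\ast B$ has a quotient bundle $B'$ of negative degree such that the composition $f^\ast A\to f^\ast B\otimes\Omega_C\to B'\otimes\Omega_C$ vanishes.
\end{enumerate}
Given $Q$, one may take for $B'$ the image of $f^\ast B$ in $Q$, and then $Q/B'$ is torsion.
\end{lemma}
\begin{proof}
A bundle $B'$ as in (2), with the zero field, is a Higgs quotient of $f^\ast\fE$. Conversely, let $Q$ be as in (1) and let $B'$ be the image of $f^\ast B$. The sheaf $Q/B'$ is a quotient of $f^\ast A$, so it is either isomorphic to $f^\ast A$ or torsion. In the first case $\deg(Q)=\deg(f^\ast A)+\deg(B')$. According to whether $B'$ has rank $0$, $1$ or $2$, this is nonnegative by the nefness of $A$, of $A\otimes B$ or of $A\otimes\det(B)$, a contradiction. So $Q/B'$ is torsion, and $\deg(B')\le\deg(Q)<0$. The Higgs field of $Q$ vanishes on $B'$, hence on $Q$, and this gives the vanishing required in (2).
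\end{proof}

In our examples $B'$ will be related to the normal bundle of a curve in a surface. Let $S$ be a smooth projective surface and $h\colon C\to S$ a nonconstant morphism. We denote by $\tau_h\subset h^\ast T_S$ the saturation of the image of $dh$, so that there is an exact sequence of vector bundles
\begin{equation}\label{normal}
0\to\tau_h\to h^\ast T_S\to N_h\to 0\,.
\end{equation}
The formation of \eqref{normal} commutes with pullback along finite covers $C'\to C$. Let us say that an integral curve in $S$ has \emph{negative normal bundle} if $\deg(N_h)<0$ for its normalization $h$. The next result is a standard deformation argument.

\begin{lemma}\label{finite}
On a smooth polarized projective surface $S$ there are, for every $d$, only finitely many integral curves of degree at most $d$ with negative normal bundle.
\end{lemma}
\begin{proof}
The curves of degree at most $d$ are parameterized by a scheme of finite type. If the claim is false, the closure of the set of curves with negative normal bundle has a component $U$ of positive dimension, in which that set is dense. After shrinking $U$ we may assume that it is smooth, that it parameterizes integral curves, and that the normalization $\mathcal C$ of the universal curve is smooth over $U$, its fibres being the normalizations of these curves.

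The evaluation $F\colon\mathcal C\to S$ is dominant, since its image contains infinitely many curves. As the characteristic is zero, $dF$ is surjective on a dense open subset of $\mathcal C$. Choose a fibre $C$ which meets this subset and whose image has negative normal bundle, and let $h=F_{\vert C}$. Then $dF$ induces a nonzero morphism from the normal bundle of $C$ in $\mathcal C$, which is trivial, to $N_h$. This contradicts $\deg(N_h)<0$.
\end{proof}

We specialize now to $S=M\times M$, where $M$ is a smooth projective curve of genus $g\ge2$. For a nonconstant morphism $h=(h_1,h_2)\colon C\to S$ we set
$$\delta(h)=\deg(N_h)+\tfrac12\deg(h^\ast K_S)\,.$$
If $h$ is composed with a finite cover of $C$, this number is multiplied by the degree of the cover.

\begin{lemma}\label{hurwitz}
One has $\delta(h)\ge0$. If $h_1$ and $h_2$ are both \'etale, then $\delta(h)=0$.
\end{lemma}
\begin{proof}
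Let $k_j=\deg(h_j^\ast K_M)$. From \eqref{normal} we get $\delta(h)=-\deg(\tau_h)-\frac12(k_1+k_2)$. If $h_j$ is not constant, the projection $\tau_h\to h_j^\ast T_M$ is not zero, so that $-\deg(\tau_h)\ge k_j>0$. If $h_j$ is constant, then $k_j=0$. Hence $-\deg(\tau_h)\ge\max(k_1,k_2)$, which proves the inequality. In the \'etale case $\tau_h=T_C$ and $k_1=k_2=-\deg(T_C)$.
\end{proof}

\begin{example}\label{simpson}
Let $\vartheta$ be a theta characteristic on $M$, and $A=\vartheta\boxtimes\vartheta$, so that $A^2\simeq K_S$. Let $B=A\otimes T_S$, and let $\phi\colon A\to B\otimes\Omega_S$ be given by the identity of $T_S$. The bundles $A$, $A\otimes B\simeq\Omega_S$ and $A\otimes\det(B)\simeq A$ are nef. For a nonconstant $h\colon C\to S$, the only nonzero quotient bundle of $h^\ast B$ on which the field vanishes is $h^\ast A\otimes N_h$, of degree $\delta(h)$. By Lemmas \ref{criterion} and \ref{hurwitz} the Higgs bundle $(A\oplus B,\phi)$ is H-nef, and it has a Higgs quotient of degree zero on every \'etale self-correspondence of $M$.
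\end{example}

\section{Numerically effective Higgs bundles and deformations}

In this section we perturb Example \ref{simpson} to obtain a family where H-nefness is not open. We begin by choosing $M$ so that many \'etale correspondences go through one point.

Let $p\in M$ and $x=(p,p)\in S$. A line in $T_xS=T_pM\oplus T_pM$ has \emph{slope} $s\in\C$ if it consists of the vectors $(v,sv)$, while $0\oplus T_pM$ has slope $\infty$. We say that a nonconstant morphism $h\colon C\to S$ \emph{has slope $s$ at $x$} if there is a point $t\in h^{-1}(x)$ where the fibre of $\tau_h$ has slope $s$. A given $h$ has finitely many slopes at $x$, and they depend only on the curve $h(C)$.

\begin{prop}\label{shimura}
There are a nonhyperelliptic curve $M$ of genus $g\ge2$ and a point $p\in M$ with the following properties.
\begin{enumerate}
\item For every $u\in\Q(i)$ with $\vert u\vert=1$ there is a nonconstant morphism $h_u\colon C_u\to S$ which has slope $u$ at $x$ and satisfies $\delta(h_u)=0$.
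\item If a nonconstant morphism $h\colon C\to S$ has a transcendental slope at $x$, then $\deg(N_h)\ge0$.
\end{enumerate}
\end{prop}
\begin{proof}
The matrices
$$\begin{pmatrix} a&\sqrt3\,b\\ \sqrt3\,\bar b&\bar a\end{pmatrix},\qquad a,b\in\Q(i),$$
form an indefinite quaternion algebra $R$ over $\Q$. This is a division algebra, since $3$ is not a sum of two rational squares. The matrices with $a,b\in\Z[i]$ form an order, whose elements of determinant one make up a cocompact discrete subgroup $\Gamma_0$ of $SU(1,1)$, acting on the unit disc $\D$ \cite[Ch.~5]{K92}. As any two orders in $R$ have commensurable unit groups, $\Gamma_0$ is commensurable with its conjugate by any nonzero element of $R$.

Let $\Gamma_1\subset\Gamma_0$ be a torsion-free congruence subgroup. The origin of $\D$ is the fixed point of $\Q(i)^\ast\subset R^\ast$, that is, a CM point. By the theory of canonical models \cite{Sh67}, the curve $\Gamma_1\backslash\D$ has a model over $\Qbar$ in which the image of the origin is a $\Qbar$-point. Let $M=\Gamma\backslash\D$ be a connected cyclic \'etale cover of degree three of this curve, and let $p$ be the image of the origin. Then $(M,p)$ is defined over $\Qbar$ as well. Moreover $M$ is not hyperelliptic. Indeed, an automorphism of order three of a hyperelliptic curve preserves some fibre of the hyperelliptic map, and therefore has a fixed point.

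(1). Write $u=\lambda/\bar\lambda$ with $\lambda\in\Q(i)^\ast$; one can take $\lambda=1+u$, or $\lambda=i$ if $u=-1$. The rotation $r_u(z)=uz$ is induced by $\operatorname{diag}(\lambda,\bar\lambda)\in R$, so that $\Gamma_u=\Gamma\cap r_u^{-1}\Gamma r_u$ has finite index in $\Gamma$. The map $z\mapsto(z,uz)$ descends to a morphism $h_u$ from $C_u=\Gamma_u\backslash\D$ to $S$, which has slope $u$ at $x$. Both its components are \'etale, and $\delta(h_u)=0$ by Lemma \ref{hurwitz}.

(2). Polarize $S$ by $K_S$, and let $\Sigma_d\subset\C\cup\{\infty\}$ be the set of slopes at $x$ of the integral curves of degree at most $d$ with negative normal bundle. By Lemma \ref{finite} this set is finite. Since $M$ and $p$ are defined over $\Qbar$, the group $\Aut(\C/\Qbar)$ permutes these curves, and acts on their slopes through its action on $\C$. So $\Sigma_d$ is a finite invariant set, and contains no transcendental number. This holds for all $d$, whence the claim.
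\end{proof}

We fix $M$ and $p$ as in Proposition \ref{shimura}. Let $q\colon\tilde M\to M$ be a double cover branched at $p$ and at one more point, and let $\tilde p$ be the point over $p$. Let $X$ be the blow-up of $\tilde M\times\tilde M$ at $(\tilde p,\tilde p)$, with exceptional curve $Z$, and let
$$\pi=(\pi_1,\pi_2)\colon X\to S$$
be the induced morphism. Then $\pi^{-1}(x)=Z$ as a set, and $Z$ is the only curve contracted by $\pi$. Since $dq$ vanishes at $\tilde p$, both $d\pi_1$ and $d\pi_2$ vanish at every point of $Z$.

The restriction of $\pi^\ast T_S$ to $Z$ is the trivial bundle with fibre $T_pM\oplus T_pM$. The map $(v_1,v_2)\mapsto v_2-v_1$ defines a rank two bundle $V$ on $X$ through the exact sequence
\begin{equation}\label{elem}
0\to V\to\pi^\ast T_S\to T_pM\otimes\cO_Z\to0\,.
\end{equation}
One has $\pi^\ast T_S(-Z)\subset V$, and at a point of $Z$ the image of $V$ in $T_xS$ is the line of slope $1$. With $\vartheta$ a theta characteristic on $M$, we set
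$$A=\pi^\ast(\vartheta\boxtimes\vartheta),\qquad B=A\otimes V,\qquad E=A\oplus B\,.$$
For every $u\in\C$ the morphism $(u\,d\pi_1,d\pi_2)\colon T_X\to\pi^\ast T_S$ vanishes along $Z$, hence takes values in $V$. It defines a morphism $A\to B\otimes\Omega_X$, which we extend by zero on $B$ to a morphism
$$\phi_u=u\phi'+\phi''\colon E\to E\otimes\Omega_X\,.$$
Since $\phi_u(E)\subset B\otimes\Omega_X$ and $\phi_u(B)=0$, we have $\phi_u\wedge\phi_u=0$. Thus $\fE_u=(E,\phi_u)$ is a Higgs bundle.

\begin{lemma}\label{nefness}
The bundles $A$, $A\otimes B$ and $B_{\vert Z}$ are nef, and $\det(E)\simeq A(-Z)$ is ample.
\end{lemma}
\begin{proof}
The line bundle $A$ is the pullback of an ample one, and is trivial on $Z$. From \eqref{elem} we get $\det(V)\simeq A^{-2}(-Z)$, so that $\det(E)\simeq A(-Z)$. Let $F_1$, $F_2$ be the pullbacks to $X$ of the two fibre classes of $\tilde M\times\tilde M$. The class $F_1+F_2-Z$ is nef: it is the sum of the nef class $F_2$ and of the class $F_1-Z$ of an integral curve, on which it has degree zero. Since $A\equiv(2g-2)(F_1+F_2)$, the bundle $A(-Z)$ has positive degree on all curves and positive square, and is ample by Nakai's criterion.

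Restricting \eqref{elem} to $Z\simeq\PP^1$ we obtain
$$0\to\cO_Z(-Z)\to V_{\vert Z}\to\cO_Z\to0\,,$$
where $\cO_Z(-Z)$ has degree one. So $B$ and $A\otimes B$ are nef on $Z$.

It is now enough to show that $A\otimes B$ is generated by its global sections away from $Z$. This bundle is the kernel of a morphism
$$\pi^\ast(K_S\otimes T_S)\simeq\pi_1^\ast K_M\oplus\pi_2^\ast K_M\to\cO_Z\,,$$
given by a linear form $\ell$ on $K_{M,p}\oplus K_{M,p}$ which is nonzero on both summands. So every pair $\alpha_1,\alpha_2\in H^0(M,K_M)$ with $\ell(\alpha_1(p),\alpha_2(p))=0$ gives a section of $A\otimes B$. Let $(x_1,x_2)\ne(p,p)$, and assume by symmetry that $x_1\ne p$. We may choose $\alpha_2$ with any prescribed value at $x_2$. As $M$ is not hyperelliptic, $K_M$ separates $x_1$ from $p$, so we may then choose $\alpha_1$ with any prescribed value at $x_1$ and with the value at $p$ required by the equation. Therefore these sections generate $A\otimes B$ at all points over $(x_1,x_2)$.
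\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
The rank three Higgs bundle $\fE_u$ on the smooth projective surface $X$ is H-nef if $u$ is transcendental, and is not H-nef if $u\in\Q(i)$ and $\vert u\vert=1$.
\end{thm}
\begin{proof}
Let $u\neq0$. By Lemma \ref{nefness} we may apply Lemma \ref{criterion}, so we have to decide whether some $f\colon C\to X$ satisfies condition (2) there. This is not the case if $f$ is constant or $f(C)=Z$, since then $f^\ast B$ is nef. We may therefore assume that $h=\pi\circ f$ is not constant. Then $f^\ast V$ is a subsheaf of $h^\ast T_S$ containing $h^\ast T_S(-f^\ast Z)$.

Let $\tau\subset h^\ast T_S$ be the image of $\tau_h$ under the automorphism $(v_1,v_2)\mapsto(uv_1,v_2)$, and let $N=h^\ast T_S/\tau$, so that $N\simeq N_h$. The Higgs field of $f^\ast\fE_u$ is given by a morphism $T_C\to f^\ast V$ which generically spans $\tau$. Hence there is exactly one nonzero quotient bundle of $f^\ast B$ on which it vanishes, namely
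$$B'=f^\ast A\otimes N',\qquad\text{where}\quad N'=\operatorname{im}(f^\ast V\to N)\,.$$
If $e$ is the length of $N/N'$, we have
\begin{equation}\label{degree}
\deg(B')=\deg(f^\ast A)+\deg(N_h)-e=\delta(h)-e\,.
\end{equation}
Since $N'\supset N(-f^\ast Z)$, the number $e$ satisfies
\begin{equation}\label{loss}
0\le e\le\deg(f^\ast Z)\,.
\end{equation}
At a point $t\in f^{-1}(Z)=h^{-1}(x)$ the image of $f^\ast V$ in $T_xS$ is the line of slope $1$. So $f^\ast V\to N$ fails to be surjective at $t$ exactly when the fibre of $\tau$ has slope $1$, that is, when the fibre of $\tau_h$ has slope $u$. Thus
\begin{equation}\label{tangent}
e>0\quad\text{if and only if}\quad h\ \text{has slope $u$ at $x$.}
\end{equation}

Assume that $u$ is transcendental. If $e=0$, then $\deg(B')=\delta(h)\ge0$ by Lemma \ref{hurwitz}. If $e>0$, then $\deg(N_h)\ge0$ by \eqref{tangent} and Proposition \ref{shimura}(2). In this case \eqref{degree} and \eqref{loss} give
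$$\deg(B')\ge\deg\bigl(f^\ast(A(-Z))\bigr)>0\,,$$
because $A(-Z)$ is ample. So $\fE_u$ is H-nef.

Assume now that $u\in\Q(i)$ and $\vert u\vert=1$, and let $h_u\colon C_u\to S$ be as in Proposition \ref{shimura}(1). Let $C$ be the normalization of an irreducible component of $C_u\times_S(\tilde M\times\tilde M)$. Since $q\times q$ is finite and flat, $C$ is a finite cover of $C_u$. The morphism $C\to\tilde M\times\tilde M$ is not constant, so it lifts to a morphism $f\colon C\to X$. The composition $h=\pi\circ f$ factors through $h_u$, hence has slope $u$ at $x$ and satisfies $\delta(h)=0$. By \eqref{degree} and \eqref{tangent} we get $\deg(B')=-e<0$, so that $\fE_u$ is not H-nef.
\end{proof}

\begin{corol}\label{notopen}
The set of $u\in\C$ such that $\fE_u$ is not H-nef is countably infinite. The set of $u$ such that $\fE_u$ is H-nef is not constructible, and is neither open nor closed in the Euclidean topology.
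\end{corol}
\begin{proof}
The first set is contained in $\Qbar$ and contains the rational points of the unit circle, while a constructible subset of $\C$ is finite or cofinite. For the last claim, note that both the rational and the transcendental points are dense in the circle.
\end{proof}

So Proposition \ref{countable} cannot be improved. The example propagates to higher rank and dimension, and by passing to a universal quotient one can also lower the rank.

\begin{corol}\label{ranks}
Assume that $n\ge2$ and $r\ge3$, or that $n\ge3$ and $r\ge2$. There is a smooth projective variety of dimension $n$ carrying a rank $r$ vector bundle with a pencil of Higgs fields for which the conclusions of Theorem \ref{main} and Corollary \ref{notopen} hold.
\end{corol}
\begin{proof}
Adding a trivial summand, or pulling back to the product with $\PP^1$, does not affect H-nefness. So we only need to treat $n=3$, $r=2$. Let $\rho\colon\PP B\to X$ be the projection. The bundle $\rho^\ast A\oplus\cO_{\PP B}(1)$ is a Higgs quotient $\fQ_u$ of $\rho^\ast\fE_u$, and so is H-nef for $u$ transcendental. If $u$ is a rational point of the unit circle, the quotient $f^\ast B\to B'$ of negative degree found in the proof of Theorem \ref{main} defines a lift $\tilde f\colon C\to\PP B$ of $f$. Then $\tilde f^\ast\fQ_u$ is the bundle $f^\ast A\oplus B'$ with the zero field, so that $\fQ_u$ is not H-nef.
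\end{proof}

We conclude by showing that two natural ways of testing H-nefness fail for the family $\fE_u$.

\begin{prop}\label{tests}
\begin{enumerate}
\item Fix a polarization of $X$. For every $d$ there are infinitely many $u$ such that $\fE_u$ is not H-nef, while $f^\ast\fE_u$ is H-nef for all $f\colon C\to X$ whose image has degree at most $d$.
\item For every $u\ne0$ and $s=1,2$ the line bundle $\det(Q_{s,\fE_u})$ on $\hgrass_s(\fE_u)$ is nef.
\end{enumerate}
\end{prop}
\begin{proof}
Let $u\neq0$. The proof of Theorem \ref{main} shows that if $f^\ast\fE_u$ has a Higgs quotient $Q$ of negative degree, then $h=\pi\circ f$ is not constant, has slope $u$ at $x$, and satisfies $\deg(N_h)<0$.

(1). If the degree of $f(C)$ is bounded, so is the degree of $h(C)$. By Lemma \ref{finite} this leaves finitely many possibilities for $h(C)$, hence for $u$. All the other rational points of the unit circle have the required property.

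(2). If the claim is false, there are $f$ and $Q$ as above such that the kernel of $f^\ast E\to Q$ is invariant under the first arrow in \eqref{pullback}. The induced morphism $Q\to Q\otimes f^\ast\Omega_X$ vanishes on the image $B'$ of $f^\ast B$, hence on $Q$, as $Q/B'$ is torsion by Lemma \ref{criterion}. Therefore the nonzero quotient $B'$ annihilates the image of $f^\ast(A\otimes T_X)\to f^\ast B$. It follows that $\pi$ is not \'etale at the general point of $f(C)$, so that $h(C)$ is a component of the branch divisor of $q\times q$. Then $h(C)$ is a fibre of one of the projections of $S$, and the only slopes it can have at $x$ are $0$ and $\infty$. This is a contradiction.
\end{proof}

Since $\det(E)$ is ample, Proposition \ref{tests}(2) and Theorem \ref{main} show that the nefness of the determinant and of the tautological classes of the Higgs Grassmannians does not imply the curve criterion. On the other hand, the ampleness of $\det(E)$ prevents the duals $\fE_u^\ast$ from being H-nef. So our examples do not decide whether numerical flatness is an open condition for Higgs bundles.

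\end{document}
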